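# Tight Bounds for Greedy Online Steiner Forest in Minor-Free Graphs and Doubling Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Online Steiner Forest, $k$ pairs of vertices of a weighted graph arrive in sequence, and each must be connected on arrival. Greedy serves a pair along a shortest path, treating the edges it already owns as free. Awerbuch, Azar, and Bartal conjectured that it is $O(\log k)$-competitive. Bamas, Drygala, and Maggiori proved $O(\log k\log\log k)$ for pairs of small contraction. Gholami, Hajiaghayi, Hajiaghayi, and Jabbarzade recently refuted the conjecture by showing that the ratio on general graphs is $\Theta(\log k\log\log k)$.

We determine how much structure makes the conjecture true. The ratio of greedy is $\Theta(\log k+\log h\log\log h)$ on $K_h$-minor-free graphs, and $\Theta(\log k+d\log^2 d)$ when the terminals have doubling dimension $d$. Both formulas hold until they reach the general bound, with no assumption on the contraction, the arrival order, or the optimum. In particular, greedy is $O(\log k)$-competitive on planar graphs and in Euclidean space of fixed dimension. We also show that the variant which contracts only the endpoints of each pair has ratio $\Theta(\log^2k)$, even on a path.

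## 1 Introduction

In the Steiner Forest problem we are given a graph $G=(V,E)$ with positive edge weights $w$, and $k$ pairs of vertices called *terminals*. We look for a lightest subgraph that connects the two vertices of each pair. In the online version, due to Westbrook and Yan [11], each pair must be connected when it arrives, and no edge can be returned. Imase and Waxman [10] showed that every online algorithm has ratio $\Omega(\log k)$, even when all pairs share a vertex. In that special case the bound is attained by the greedy algorithm:

*Connect the new pair by a shortest path in the metric in which everything bought so far is free.*

For arbitrary pairs, Awerbuch, Azar, and Bartal [2] proved that greedy is $O(\log^2k)$-competitive and conjectured $O(\log k)$.

**Previous work on Steiner Forest.** Berman and Coulston [4] reached $O(\log k)$ with an algorithm that buys extra edges. For greedy, Bamas, Drygala, and Maggiori [3] defined the *contraction* of a pair as its distance in $G$ divided by what greedy pays for it. Their main theorem bounds the cost of the pairs of contraction less than $\alpha$ by
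$$O\big(\log k\,(\log\alpha+\log\log k)\big)\cdot w(\mathrm{OPT}).\tag{1.1}$$
Gholami, Hajiaghayi, Hajiaghayi, and Jabbarzade [8] then proved the bound $O(\log k\log\log k)$ for the total cost, with a matching lower bound on general graphs. As far as we know, theirs is also the best previous bound for planar graphs and for the Euclidean plane.

**Further related work.** Alon and Azar [1] studied online Steiner trees in the plane. Chen, Roughgarden, and Valiant [5] used greedy to design cost-sharing protocols. Gupta and Kumar [9] showed that an offline greedy algorithm gives a constant approximation.

### 1.1 Our results

**Definition of the greedy algorithm.** Following [3], $\mathrm{Greedy}_i$ pays the length of a shortest $s$–$t$ path in the current metric, with ties broken arbitrarily. It then adds edges of weight zero, called shortcuts, according to Rule $i$.

- **Rule 1.** Join consecutive vertices of the path. This is the usual greedy algorithm, studied in [2, 8].
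- **Rule 2.** Join only $s$ and $t$.
- **Rule 3.** List $s$, $t$ and the previously arrived terminals on the path in path order, and join consecutive ones.

The terminals have *doubling dimension* at most $d$ if, in the shortest-path metric restricted to them, every ball is covered by $2^d$ balls of half the radius. Throughout, $k\ge4$, $h\ge4$, $d\ge2$, and logarithms are in base 2.

**Theorem 1.1 (Main theorem).** *Consider any instance with $k$ pairs.*

*(a) If $G$ has no $K_h$ minor, then $\mathrm{Greedy}_1$ pays*
$$O\big(\log k+\min\{\log h\log\log h,\ \log k\log\log k\}\big)\cdot w(\mathrm{OPT}).$$
*(b) If the terminals have doubling dimension at most $d$, then $\mathrm{Greedy}_1$ and $\mathrm{Greedy}_3$ pay*
$$O\big(\log k+\min\{d\log^2d,\ \log k\log\log k\}\big)\cdot w(\mathrm{OPT}).$$

Every instance satisfies these hypotheses for some $h$ and $d$. The theorem therefore contains the upper bound of [8], as well as (1.1) for Rules 1 and 3. Its dependence on each parameter is optimal.

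**Theorem 1.2.** *For all $k$, $h$ and $d$, each bound of Theorem 1.1 is attained up to an absolute constant factor.*

Thus greedy is $O(\log k)$-competitive on $K_h$-minor-free graphs exactly when $\log h=O(\log k/\log\log k)$. In doubling dimension $d$, this holds exactly when $d=O(\log k/(\log\log k)^2)$.

The question raised in [3], whether $\alpha$ can be removed from (1.1), concerns all three rules. For Rule 2 the answer is negative.

**Theorem 1.3.** *There is a constant $\alpha_0$ such that, for $\alpha_0\le\alpha\le k$, some instance with at most $k$ pairs on an unweighted path makes $\mathrm{Greedy}_2$ pay $\Omega(\log k\log\alpha)\cdot w(\mathrm{OPT})$ for pairs of contraction less than $\alpha$.*

Hence the $O(\log^2k)$ bound of [2], which covers Rule 2, is tight for that rule. Together with the contraction-1 instances of Lemma 3.1, this also shows that (1.1) is tight for Rule 2 whenever $1<\alpha\le k$.

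Section 2 proves Theorem 1.1, Section 3 proves Theorems 1.2 and 1.3, and Section 4 lists the questions that remain.

### 1.2 Our techniques

**Previous techniques.** The analysis of [2] sorts the pairs into $O(\log k)$ cost classes and loses $O(\log k)$ in each by a girth argument. The analyses of [3, 8] localize this argument. Our proof shares three ingredients with [8]:

- Small trees of the optimum are handled separately.
- After giving up a constant fraction of greedy's cost, pairs are replaced by auxiliary pairs of polylogarithmic contraction.
- The optimum is divided into sparse and dense regions.

In [8], sparse regions lose $O(\log\log k)$ per class, and dense regions also lose $O(\log k\log\log k)$ overall. Both losses have to be removed.

**Our new approach.** The main step shows that sparse regions cost only $O(\log k)\cdot w(\mathrm{OPT})$, up to a small fraction of greedy's own cost. This holds in every graph. A purchase of cost about $\ell$ either brings together two nearby points of the optimum, or uses a bought path of diameter much larger than $\ell$. We charge it to such a path. The path can be chosen so that each bought point is charged at only a constant number of scales, for instance because its distance from the optimum is comparable to $\ell$, as in a Whitney decomposition.

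For dense regions, a maximal inequality shows that each point of the optimum matters at only $O(\log\log k)$ scales. The excluded minor or the dimension is used only at those scales.

## 2 Proof of Theorem 1.1

We analyze $\mathrm{Greedy}_1$ and reduce Rule 3 to it in Subsection 2.3. Subsections 2.1 and 2.2 cut greedy's paths into pieces. Subsection 2.3 derives the theorem from two lemmas, which are proved in Subsections 2.4 and 2.5.

### 2.1 Problem definition and notation

Write $\mathrm{ALG}$ for greedy's cost and $W=w(\mathrm{OPT})$. We may assume that $G$ is connected and that each pair has two distinct vertices.

We view an edge $e$ as an interval of length $w(e)$, so the shortest-path metric $d_G$ is defined on all *points* of $G$. Distances, diameters, open balls $B(u,\rho)$ and open neighborhoods $B(S,\rho)$ refer to $d_G$. The *paid length* of a path is its length with the edges bought so far counted as zero. The resulting *current distance* $\delta$ satisfies $\delta\le d_G$ and never increases.

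A *component* is a connected component of the graph formed by $V$ and the bought edges. Since weights are positive, a greedy path never returns to a component it has left. Hence the bought edges form a forest.

Let $F$ be an optimal solution that, among all optimal solutions, has the least weight outside greedy's final forest. Let $\mu(S)$ be the length of $F\cap S$. If $y$ lies in a tree of $F$ of weight at least $\rho$, then
$$\mu(B(y,\rho))\ge\rho.\tag{2.1}$$

Let $Q$ be the smallest power of two with $Q\ge C\log k$, for a sufficiently large absolute constant $C$. A *scale* is an integer power of two. For a scale $\ell$, put $r=\ell/Q$, and let $\hat\ell$ be the smallest integer power of $Q$ that is at least $\ell$. Scales with the same $\hat\ell$ form a *block*.

Let $Z_\ell$ be the union of the trees of $F$ of weight at least $10Q\hat\ell$. Let $X=V(F)$ in part (a), and let $X$ be the set of terminals in part (b). Put $X_\ell=X\cap Z_\ell$. Both $Z_\ell$ and $X_\ell$ depend only on the block of $\ell$, and they grow as $\ell$ decreases.

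### 2.2 Preliminary results and preprocessing

We regard the run as a sequence of *steps*, each of which buys some edges. A step *$\ell$-links* two points $x,y$ *with precision $\eta$* if $\delta(x,y)\ge\ell/4$ just before the step and $\delta(x,y)\le\eta$ just after it. We omit $\ell$ when it is clear. The first lemma is a local form of the girth argument of [2].

**Lemma 2.1.** *Let $g\ge1$ be an integer. Let $H$ be a multigraph on points of $G$ whose edges correspond to distinct steps, each of which $\ell$-links the ends of its edge with precision $\ell/(8g)$. Then $H$ has no cycle of length at most $2g$. If every vertex has at most $n_0$ vertices within $g$ hops, then every $n$-vertex subgraph of $H$ has at most $(1+n_0^{1/g})n$ edges.*

For $\theta,R>0$ define
$$D_\theta(R)=\{u:\ \mu(B(u,\rho))>\theta\rho\text{ for some }0<\rho\le R\}.$$
This set grows with $R$. Consequently, for fixed $u$, $\theta$ and $a>b>0$,
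$$\text{the scales $\ell$ with }u\in D_\theta(a\ell)\setminus D_\theta(b\ell)\text{ are within a factor }a/b\text{ of each other.}\tag{2.2}$$
The second lemma is a form of the Hardy–Littlewood maximal inequality.

**Lemma 2.2.** *Let $S$ be a path of diameter at least $a$. Then $S\setminus D_\theta(R)$ has length at least $a/2$, or $\mu(B(S,R))\ge\theta a/12$.*

**Cutting paths into pieces.** A path has *scale* $\ell$ if its paid length is in $[\ell,2\ell)$. A pair whose greedy path has scale $\ell$ is *expensive* if its terminals are not in $Z_\ell$. An expensive pair forms a single step.

For any other pair of positive cost, the first and last components on its path meet $X_\ell$. If an intermediate component also meets $X_\ell$, split the path there. Continue recursively on both parts, each with its own scale. Scales do not increase, so the end components of each part still meet the corresponding set $X_\ell$. The final parts, trimmed to start and end with an unbought edge, are the *pieces*. We buy them in order along the path, one per step.

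Just before a piece $I$ of scale $\ell$ is bought, the following hold.

- **(P1)** Its two end components meet $X_\ell$, and its inner components do not.
- **(P2)** The current distance between two points of $I$ is the paid length between them along $I$.

For (P2), buying a prefix of paid length $a$ lowers every distance by at most $a$, so the rest of the greedy path remains shortest. By (P1), buying $I$ is the first step after which an edge of $I$ lies in a component meeting $X_\ell$. This gives a third property.

- **(P3)** Pieces whose scales lie in the same block are edge-disjoint.

**Lemma 2.3.** *The expensive pairs cost $O(W\log^2Q)$ in total. Only $O(k^2)$ pieces buy an edge outside $F$.*

Lemmas 2.1–2.3 are proved in Appendix A. We discard the expensive pairs, the pieces that buy only edges of $F$, and the pieces of cost below $W/k^2$. Discarded steps remain part of the run, and their total cost is $O(W\log^2Q)=O(W\log k)$. There remain $O(k^2)$ pieces, with scales in $(W/(2k^2),W]$. Sums over $\ell$ range over these $J=O(\log k)$ scales.

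Call a remaining piece $I$ of scale $\ell$ *local* if it satisfies two conditions:

- Its full length, including previously bought edges, is at most $Q\ell$.
- Each end component contains a vertex of $X_\ell$ within distance $4Q\ell$ of the corresponding end of $I$.

We fix two such vertices $z,z'$ and call them the *roots* of $I$. Then $d_G(z,z')\le9Q\ell$, and all of $I$ is within distance $5Q\ell$ of $z$.

**Lemma 2.4.** *The remaining pieces that are not local cost at most $\mathrm{ALG}/4$.*

*Proof.* Fix $\ell$. We split these pieces into three kinds and show that there are at most $\mathrm{ALG}/(Q\ell)$ of each.

For pieces of full length above $Q\ell$, this follows from (P3).

Next consider pieces whose end components both weigh at least $Q\ell$. The sum of $\min\{w(K),Q\ell\}$ over all components $K$ starts at zero and grows in any step by at most the weight bought. Each such piece lowers it by at least $Q\ell$, which gives the bound.

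Any other non-local piece has one end component of weight below $Q\ell$. At its other end $u$, the component has no vertex of $X_\ell$ within $4Q\ell$ of $u$. By (P1), that component contains a path of length $Q\ell$ starting at $u$. Before the step, no point of this path has a vertex of $X_\ell$ in its own component within distance $3Q\ell$. After the step, every point of it does. So these paths are disjoint for different pieces, and the bound follows.

The total cost is at most $6J\cdot\mathrm{ALG}/Q\le\mathrm{ALG}/4$. ∎

### 2.3 Overview of the proof

A local piece of scale $\ell$ with first root $z$ is *dense* if $\mu(B(z,10Q\ell))>20Q^3\ell$, and *sparse* otherwise.

We use the following theorem of Diestel and Rempel [6]: there is a constant $c_0\ge1$ such that every graph with minimum degree at least 3 and girth at least $c_0\log h$ has a $K_h$ minor. Put
$$\beta=\lceil\min\{\log k,\,c_0\log h\}\rceil\ \text{ in part (a)},\qquad \beta=\lceil\min\{\log k,\,d\log Q\}\rceil\ \text{ in part (b)}.$$
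Note that $2\le\beta\le Q/128$.

**Lemma 2.5.** *The dense pieces cost $O(\log k+\beta\log Q)\cdot W$.*

**Lemma 2.6.** *In every graph, the sparse pieces cost at most $O(W\log k)+\mathrm{ALG}/4$.*

*Proof of Theorem 1.1.* Adding the bounds for discarded, non-local, dense and sparse steps gives
$$\mathrm{ALG}\le O(\log k+\beta\log Q)\cdot W+\mathrm{ALG}/2.$$
Since $\log Q=O(\log\log k)$, we always have $\beta\log Q=O(\log k\log\log k)$.

In part (a), we also have $\beta\log Q=O(\log h\log\log k)$. This is $O(\log k)$ if $\log h\le\sqrt{\log k}$, and $O(\log h\log\log h)$ otherwise. In part (b), the same distinction gives $d(\log\log k)^2=O(\log k+d\log^2d)$. This proves the theorem for Rule 1.

For Rule 3, let $G'$ be the complete graph on the terminals with weights $d_G$. Between two consecutive listed vertices, a path of $\mathrm{Greedy}_3$ is either one shortcut or a shortest path of $G$. Replace each such shortest path by the corresponding edge of $G'$. By induction, this is a run of $\mathrm{Greedy}_1$ on $G'$ with the same payments and the same current distances between terminals. The terminal metric is unchanged, and shortcutting Euler tours of the trees of $F$ shows that the optimum in $G'$ is at most $2W$. So part (b) for Rule 1 applies. ∎

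### 2.4 Bounding the dense pieces

We prove Lemma 2.5. Fix $\ell$ and put $\sigma=\ell/(128\beta)$, so that $r\le\sigma$.

**Cells and hubs.** Choose a maximal family of disjoint subpaths of $Z_\ell$, each of diameter exactly $\sigma$, and call them *cores*. Every connected part of the rest of $Z_\ell$ has diameter at most $\sigma$. Add each such part to a core that it touches. A part that touches no core is a whole tree, and it stays by itself. This divides $Z_\ell$ into at most $2W/\sigma$ connected *cells* of diameter at most $3\sigma$. Keep only the cells that contain a root of a dense piece of scale $\ell$.

While some point of $G$ is at distance less than $r$ from at least $\beta$ unassigned cells, make it a *hub* and assign all these cells to it. Let $n_\ell$ be the number of hubs plus the number of cells left unassigned. We claim that
$$\sum_\ell\ell\,n_\ell=O(\log k+\beta\log Q)\cdot W.\tag{2.3}$$

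There are at most $2W/(\sigma\beta)=O(W/\ell)$ hubs, and at most $W/\ell$ cells without a core. Every point lies in the $r$-neighborhoods of fewer than $\beta$ unassigned cells. So at most $12\beta W/(Q^2\sigma)=O(W/\ell)$ unassigned cells have an $r$-neighborhood of measure at least $Q^2\sigma/12$.

By Lemma 2.2, the core of every other unassigned cell has length at least $\sigma/2$ outside $D_{Q^2}(r)$. This core lies within $10Q\ell$ of the first root of a dense piece, so it is contained in $D_{Q^2}(20Q\ell)$. The number of these cells is therefore at most
$$\frac2\sigma\,\mu\big(D_{Q^2}(20Q\ell)\setminus D_{Q^2}(\ell/Q)\big).$$
By (2.2), the measures in this expression sum to $O(W\log Q)$ over all scales. This proves (2.3).

It remains to show that there are $O(n_\ell)$ dense pieces of scale $\ell$. Their roots are covered by $n_\ell$ sets of diameter at most $2r+6\sigma\le8\sigma$.

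**Case 1: $\beta\ge\log k$, or we are in part (b).** Take a maximal set of roots with pairwise distances above $8\sigma$. It has at most $n_\ell$ members. Move every root to a member within distance $8\sigma$. Each dense piece then links two members at distance at most $10Q\ell$, with precision $16\sigma=\ell/(8\beta)$.

Apply Lemma 2.1 with $g=\beta$. If $\beta\ge\log k$, use $n_0=O(k^2)$. Otherwise $\beta\ge d\log Q$. The members within $\beta$ hops of a given one are then $8\sigma$-separated terminals in a ball of radius $10\beta Q\ell$, so we can use $n_0=Q^{O(d)}$. In both cases $n_0^{1/\beta}=O(1)$, as required.

**Case 2: we are in part (a) and $\beta\ge c_0\log h$.** We first make the covering sets disjoint. Let $U_0$ be the set of points within distance $r$ of a hub. Divide it by nearest hub, breaking ties by a fixed order, which gives connected sets. For each cell that meets $U_0$, add each connected part of the cell outside $U_0$ to one of these sets that it touches.

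Together with the cells that miss $U_0$, we obtain at most $n_\ell$ disjoint connected *clusters* of diameter at most $8\sigma$. Their union $U$ contains all the roots and lies in $U_0\cup Z_\ell$. Subdivide $G$ at the finitely many boundary points of these sets, and once more inside each resulting edge. The clusters are now connected vertex sets, the run is unchanged, and $G$ still has no $K_h$ minor.

No inner component of a dense piece $I$ meets $Z_\ell$, even after subdivision. Indeed, $X=V(F)$, so by (P1) no inner component contains an original vertex of $Z_\ell$. If $I$ bought an original edge of $Z_\ell$, it would therefore consist of that edge alone and would have been discarded.

Mark the inner components of $I$ that meet $U_0$. If two marked components are separated by paid length at least $\ell/3$, then $I$ links two hubs with precision $2r$. Lemma 2.1, with $g=Q/16$ and $n_0=O(k^2)$, bounds the number of such pieces by $O(n_\ell)$.

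Every other dense piece has a subpath $I'$ of paid length at least $\ell/3$ whose end components meet $U$ and whose inner components do not. This is the part before the first marked component, the part after the last one, or all of $I$ if none is marked.

Now replay the run, maintaining disjoint connected vertex sets $R_A\supseteq A$, one for each cluster $A$. We keep two invariants:

- The union of the sets $R_A$ is the union of the components that meet $U$.
- Every vertex of $R_A$ shares a component with a vertex of $A$.

Initially $R_A=A$. After any step, we restore the invariants by growing the sets along bought edges. When a subpath $I'$ is bought, its ends lie in some $R_A$ and $R_{A'}$, and its inner vertices lie in no set. We first add these inner vertices to $R_A$, which makes $R_A$ adjacent to $R_{A'}$.

Fix one point in each cluster. By (P2) and the second invariant, this step links the points of $A$ and $A'$ with precision $16\sigma$. By Lemma 2.1, the edges $AA'$ form a graph of girth greater than $2\beta$. The final sets $R_A$ exhibit this graph as a minor of $G$. By [6], each of its subgraphs has a vertex of degree at most 2, so it has at most $2n_\ell$ edges. ∎

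### 2.5 Bounding the sparse pieces

Put $\varepsilon=2^{-9}$ and $\Lambda=2^{14}$. A *strand* of scale $\ell$ is a path of diameter exactly $\Lambda\ell$ in greedy's final forest that has one of the following properties.

1. It is contained in a local piece of scale $\ell$.
2. Each of its points is at distance between $\varepsilon\ell$ and $4\Lambda\ell$ from $Z_\ell$.

**Lemma 2.7.** *For each $\ell$, let $\mathcal S_\ell$ be a family of strands of scale $\ell$ at pairwise distance at least $2r$. Then*
$$\sum_\ell\ell\,|\mathcal S_\ell|\le O(W\log k)+\mathrm{ALG}/64.$$

*Proof.* The $r$-neighborhoods of the strands of $\mathcal S_\ell$ are disjoint, so $O(W/\ell)$ of them have measure at least $\Lambda\ell/48$. By Lemma 2.2, every other strand has length at least $\Lambda\ell/2$ outside $D_{1/4}(r)$. We charge the strand to these points.

Every point $u$ of a strand is within $5Q\ell$ of $Z_\ell$, so $u\in D_{1/4}(10Q\ell)$ by (2.1). By (2.2), the scales at which $u$ is charged are within a factor $10Q^2\le Q^3$ of each other. They therefore lie in at most four blocks.

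Suppose $u$ is not a vertex, and fix a block. By (P3), $u$ lies on a strand of the first kind for at most one scale of the block. The set $Z_\ell$ is fixed in the block, so $u$ lies on a strand of the second kind for at most $1+\log(4\Lambda/\varepsilon)=26$ scales.

Thus $u$ is charged at most $108$ times. The charged strands contribute at most $216\,\mathrm{ALG}/\Lambda\le\mathrm{ALG}/64$ to the sum. ∎

Extend a local piece $I$ inside its end components to a path $P$ between its roots. Property (P2) holds for $P$ as well. Call a point *close* if it is within distance $\varepsilon\ell$ of $Z_\ell$.

**Lemma 2.8.** *The path $P$ contains two objects, separated along $P$ by paid length at least $\ell/3$, of one of the following types:*

- *(i) two strands;*
- *(ii) a close point $p$, and a strand all of whose points are within $3\Lambda\ell$ of $p$;*
- *(iii) two close points within $3\Lambda\ell$ of each other.*

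*In (ii) and (iii), the close points are within $\Lambda\ell$ of $I$.*

*Proof.* Cut $I$ into three parts of equal paid length. If the first and the last both have diameter at least $\Lambda\ell$, each contains a strand of the first kind, and (i) holds.

Otherwise some part $I'$ has diameter below $\Lambda\ell$. From each end of $I'$, follow $P$ away from $I'$ up to the first close point. Such a point exists because the roots are close. We obtain two paths, and call one *long* if its diameter is at least $\Lambda\ell$. Every point of a long path is at distance at least $\varepsilon\ell$ from $Z_\ell$.

If neither path is long, their final points give (iii). If both are long, their *final* subpaths of diameter $\Lambda\ell$ are strands of the second kind, giving (i). If exactly one is long, let $p$ be the final point of the other. The *initial* subpath of diameter $\Lambda\ell$ of the long path stays within $3\Lambda\ell$ of $p$. It is therefore a strand of the second kind, giving (ii). ∎

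Let $N_\ell$ be a maximal subset of $Z_\ell$ with pairwise distances at least $\varepsilon\ell$. For $x\in N_\ell$ put $m(x)=\mu(B(x,\varepsilon\ell/2))$. These balls are disjoint and $m(x)\ge\varepsilon\ell/2$, so $|N_\ell|=O(W/\ell)$.

Put $M=2^{11}\Lambda/\varepsilon$. Call $x\in N_\ell$ *bad* if $m(x)\ge Q\ell$, or if at least $M$ points $y\in N_\ell$ within $20\Lambda\ell$ of $x$ have $m(y)\ge m(x)$. Call it *good* otherwise. Let $b_\ell$ be the number of bad points.

**Lemma 2.9.** $\sum_\ell\ell\,b_\ell=O(W\log Q)$.

*Proof.* The points with $m(x)\ge Q\ell$ contribute at most $JW/Q\le W$.

Let $x$ be any other bad point. Its tree weighs more than $m(x)$, so the tree leaves $B(x,\varepsilon\ell/2)$. Let $S_x$ be a path in this tree from $x$, stopped when it first reaches distance $\varepsilon\ell/4$ from $x$. Let $\theta$ be the power of two with
$$48\,m(x)<\theta\varepsilon\ell\le96\,m(x).$$
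Since $\mu(B(S_x,\varepsilon\ell/4))\le m(x)$, Lemma 2.2 shows that $S_x$ has length at least $\varepsilon\ell/8$ outside $D_\theta(\varepsilon\ell/4)$. On the other hand, each $u\in S_x$ satisfies
$$\mu(B(u,21\Lambda\ell))\ge M\,m(x)>21\Lambda\ell\,\theta,$$
so $S_x\subseteq D_\theta(21\Lambda\ell)$.

Charge $x$ to $S_x\setminus D_\theta(\varepsilon\ell/4)$. The paths $S_x$ of one scale are disjoint. By (2.2), a point of $F$ is charged at $O(1)$ scales for each value of $\theta$. As $24<\theta<96Q/\varepsilon$, there are $O(\log Q)$ such values. ∎

*Proof of Lemma 2.6.* Fix $\ell$ and go through the sparse pieces of scale $\ell$ in time order, building a family $\mathcal S_\ell$. For each piece take the objects of Lemma 2.8. If one of them is a strand at distance at least $2r$ from all current members of $\mathcal S_\ell$, add that strand and set the piece aside. This sets aside $|\mathcal S_\ell|$ pieces.

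For every other piece, each of its strands comes within $2r$ of an earlier member of $\mathcal S_\ell$. That member is already fully bought, so it is a single point for $\delta$. Also, each close point is within $2\varepsilon\ell$ of a point of $N_\ell$. We treat the three types in turn.

*Type (i).* The piece links two members of $\mathcal S_\ell$ with precision $4r$. By Lemma 2.1 with $g=Q/32$ and $n_0=O(k^2)$, there are at most $3|\mathcal S_\ell|$ such pieces.

*Type (ii).* The piece gives $S\in\mathcal S_\ell$ and $x\in N_\ell$, with all of $S$ within $5\Lambda\ell$ of $x$. Since $2r\le\varepsilon\ell$, we have $\delta(S,x)\ge\ell/3-3\varepsilon\ell$ before the step and $\delta(S,x)\le3\varepsilon\ell$ after it. For each $S$, set aside the first such piece and call its net point $x_S$. A later piece giving $S$ and $x$ links $x$ to $x_S$ with precision $6\varepsilon\ell$, and $d_G(x,x_S)\le10\Lambda\ell$.

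*Type (iii).* The piece links two points of $N_\ell$ at distance at most $4\Lambda\ell$, with precision $4\varepsilon\ell$.

So all but $5|\mathcal S_\ell|$ sparse pieces are edges of a graph $H$ on $N_\ell$. Its edges have length at most $10\Lambda\ell$ and precision $6\varepsilon\ell\le\ell/64$. Lemma 2.1 applies with $g=8$, and in particular $H$ is simple.

Any point has fewer than $M$ good points within distance $10\Lambda\ell$, since otherwise the one with the least value of $m$ would be bad. Hence at most $M|N_\ell|$ edges of $H$ have a good end.

Both ends of an edge are within $12\Lambda\ell$ of its piece. So all vertices within eight hops of either end are within $92\Lambda\ell+5Q\ell\le6Q\ell$ of the first root of that piece. The piece is sparse, so there are at most $20Q^3\ell/(\varepsilon\ell/2)\le Q^4$ such vertices. By Lemma 2.1, at most $(1+\sqrt Q)\,b_\ell$ edges have two bad ends.

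By Lemmas 2.7 and 2.9, the sparse pieces cost at most
$$\sum_\ell2\ell\Big(5|\mathcal S_\ell|+M|N_\ell|+(1+\sqrt Q)\,b_\ell\Big)\le O(\log k+\sqrt Q\log Q)\cdot W+\tfrac{10}{64}\mathrm{ALG}.$$
Since $\sqrt Q\log Q=O(\log k)$, the lemma follows. ∎

## 3 Proof of Theorem 1.2 and Theorem 1.3

As in the lower bound of [8], we add random edges with a range of prices to a cheap backbone and keep those that greedy cannot bypass. The new feature is that these edges make only short moves in a lattice, which keeps the dimension small.

**Lemma 3.1.** *For every large integer $m$, with $q=2^m$, there is an instance on $2^{\Theta(q^4)}$ vertices, of doubling dimension $O(q^4/m)$, on which greedy pays $\Omega(mq^4)\cdot w(\mathrm{OPT})$. This holds for all three rules, and every pair has contraction 1.*

*Proof.* Put $b=q^2$, $D=\lceil2q^2/\ln q\rceil$ and $Y=\{1,\dots,q\}^D$, so that $|Y|\ge e^{2q^2}$. A point of $Y^b$ has $b$ *entries* in $Y$. We also view it as a point of $\mathbb Z^{d_0}$, where $d_0=bD=\Theta(q^4/m)$. Let
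$$n=|Y|^b=2^{\Theta(q^4)},\qquad\rho(x,y)=q^5\|x-y\|_1/d_0.$$

The vertices are the pairs $(x,p)$ with $x\in Y^b$ and *position* $p\in\{0,\dots,q^5\}$. There are three kinds of edges.

- *Rail edges* join $(x,p)$ to $(x,p+1)$, with weight 1.
- *Frame edges* join $(x,0)$ to $(y,0)$ for all $x\ne y$, with weight $q^5+\rho(x,y)$.
- *Chords* are random. Let $0\le j<m$, let $p$ be an odd multiple of $2^j$, and let $x,y$ differ in exactly one entry. Independently with probability $1/(8b|Y|)$, join $(x,p)$ to $(y,p)$ by a chord of *level* $j$ and weight $2^jq^4$.

Each level has expected total weight $nq^9(1-1/|Y|)/32\ge nq^9/64$.

**Most chords cannot be bypassed.** Call a chord of level $j$ *unsafe* if some other path between its ends has length at most $2^jq^4$ when all chords of level at least $j$ are free. Condition on the presence of a chord of level $j$ from $(x,p_0)$ to $(y,p_0)$. We show that it is unsafe with probability at most $1/2$.

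A witnessing simple path uses no frame edge. If it uses chords at positions $p_1,\dots,p_t$, then $t\ge1$ and
$$L:=\sum_{i=1}^t\Big(|p_i-p_{i-1}|+q^4\,\mathbf 1[2^j\nmid p_i]\Big)\le2^jq^4.\tag{3.1}$$

Consider the random walk on $Y^b$ that in each step resamples a uniformly chosen entry uniformly from $Y$. Let $\pi_t$ be the probability that it goes from $x$ to $y$ in $t$ steps. The chords of a simple path are distinct, so the expected number of paths with given positions is at most $8^{-t}\pi_t$. Summing over the set of entries that the walk resamples gives
$$\pi_t\le\sum_{a=1}^b\Big(\frac b{|Y|}\Big)^a\Big(\frac ab\Big)^t.$$

Fix $a$ and put $\lambda=a/(b2^j)$. The indicator of (3.1) is at most $e^{aq^2}e^{-\lambda L}$. We have $\lambda q^4\ge q$, and $1/(1-e^{-u})\le1+1/u$ for $u>0$. So for every $p$,
$$\frac a{8b}\sum_{p'}e^{-\lambda\left(|p'-p|+q^4\mathbf 1[2^j\nmid p']\right)}\le\frac a{8b}\left(2\Big(1+\frac ba\Big)+2\Big(1+\frac{b2^j}a\Big)e^{-q}\right)\le\frac12+qe^{-q}\le\frac34.$$
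Sum over $p_t,\dots,p_1$, then over $t$ and $a$. The expected number of witnesses is at most
$$3\sum_{a\ge1}\big(be^{q^2}/|Y|\big)^a\le3\sum_{a\ge1}\big(q^2e^{-q^2}\big)^a\le\frac12.$$

**The instance.** Fix an outcome in which the safe chords weigh at least $mnq^9/128$, and delete the unsafe ones. Request the ends of the safe chords in order of non-increasing level. By induction, each requested chord is the unique shortest path for its pair, and each rule identifies just its two ends. So greedy pays for all safe chords, with contraction 1.

The rails, together with the frame edges of a spanning tree of the grid $Y^b$, connect all vertices at cost at most $3nq^5$. The ratio is therefore $\Omega(mq^4)$.

**The dimension.** Changing one entry moves a point by at most $q^4$ in $\rho$. So every edge between the rails of $x$ and $y$ weighs at least $\rho(x,y)$, and
$$\rho(x,y)\le d_G\big((x,p),(y,p')\big)\le\rho(x,y)+3q^5.$$
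Since $\rho$ comes from a norm, a $\rho$-ball of radius $R$ in $Y^b$ is covered by $9^{d_0}$ such balls of radius $R/4$. For $R\ge12q^5$, this covers a $d_G$-ball of radius $R$ by $9^{d_0}$ balls of radius $R/2$.

A smaller ball around $(x,p)$ meets only rails with $\|x-y\|_1\le12d_0$. It has at most $2^{d_0}\binom{13d_0}{d_0}(q^5+1)=2^{O(d_0)}$ vertices. Hence the vertex set has doubling dimension $O(d_0)$, and so does each of its subsets. ∎

*Proof of Theorem 1.2.* Imase and Waxman [10] prove the bound $\Omega(\log k)$ for every deterministic online algorithm on diamond graphs, with all terminals on one shortest path. These graphs have no $K_4$ minor, and these terminals have doubling dimension at most 2. This gives the term $\log k$ in both parts.

If the instance of Lemma 3.1 has $N$ vertices, it has at most $N^2$ pairs. Its ratio is $\Omega(\log N\log\log N)$, which is also $\Omega(d_0\log^2d_0)$. Increasing $m$ by one changes $\log N$ and $d_0$ by a constant factor.

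Choose the largest $m$ such that $N^2\le k$ and, in part (a), $N<h$. In part (b), require instead of $N<h$ that the dimension bound is at most $d$. Repeat a pair to reach exactly $k$ pairs. This gives the minimum in each bound. If no such $m$ exists, that minimum is $O(1)$. ∎

*Proof of Theorem 1.3.* We repeatedly join far-apart vertices, as in the Erdős–Sachs construction of graphs of large girth [7].

Let $n$ be the power of two in $(k/2,k]$, and take the path on $0,\dots,n$, so that $w(\mathrm{OPT})\le n$. Let $A$ be the largest power of two with $2A\le\min\{\alpha,\sqrt n\}$. Let $t$ be the largest integer with $4^{t+1}\le A/2$. For large $\alpha_0$, we have $t\ge1$ and $t=\Omega(\log\alpha)$.

We run phases $j=\log(n/(2A)),\dots,0$ and use each vertex in at most one pair. In phase $j$, cut the path into windows of length $2^{j+1}A$, each containing $A$ odd multiples of $2^j$. Throughout this phase, all shortcuts join multiples of $2^j$. Contracting them leaves a graph of maximum degree 4 with edges of length $2^j$, whose vertices each represent at most two multiples. So a current ball of radius $t2^j$ around a multiple contains at most $4^{t+1}\le A/2$ multiples.

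While a window has more than $A/2$ unused odd multiples, two of them are therefore at current distance above $t2^j$. Request such a pair. Its contraction is below $2A\le\alpha$. Each window yields at least $A/4$ pairs, so each phase costs at least $nt/8$. There are at least $\frac12\log n$ phases and at most $k$ pairs. ∎

## 4 Open Problems and Future Directions

Theorem 1.1(b) applies to Euclidean space, but the graphs behind Theorem 1.2 are not Euclidean. We do not know whether the term $d\log^2d$ is needed for points in $\mathbb R^d$ with the Euclidean norm.

Our reduction from Rule 3 passes to the complete graph on the terminals, which preserves the dimension but not an excluded minor. We leave open whether $\mathrm{Greedy}_3$ is $O(\log k)$-competitive on planar graphs. Finally, our constants are large, and a direct argument for planar graphs might give a small one.

## A Deferred proofs

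### A.1 Proof of Lemma 2.1

Take the latest edge of a cycle of length at most $2g$. Just before its step, the other edges of the cycle put its ends at current distance at most $(2g-1)\ell/(8g)<\ell/4$, a contradiction.

Hence distinct non-backtracking walks of length $g$ from a vertex have distinct ends. A subgraph of minimum degree above $1+n_0^{1/g}$ would have more than $n_0$ such walks from any vertex. So every subgraph has a vertex of degree at most $1+n_0^{1/g}$. Deleting such vertices one at a time gives the bound. ∎

### A.2 Proof of Lemma 2.2

Choose $p\in S$ so that the 1-Lipschitz function $f=d_G(p,\cdot)$ takes every value in $[0,a]$ on $S$. If $S\setminus D_\theta(R)$ has length below $a/2$, then $f(S\cap D_\theta(R))$ has measure above $a/2$.

For each $u\in S\cap D_\theta(R)$, pick $\rho_u\le R$ with $\mu(B(u,\rho_u))>\theta\rho_u$. The intervals $(f(u)-\rho_u,f(u)+\rho_u)$ cover $f(S\cap D_\theta(R))$. By the Vitali covering lemma, some finite disjoint subfamily has total length at least $a/6$. The corresponding balls are disjoint, lie in $B(S,R)$, and have total measure at least $\theta a/12$. ∎

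### A.3 Proof of Lemma 2.3

**Expensive pairs.** Fix a tree $T$ of $F$, and let $c_1\ge c_2\ge\dots$ be the positive costs of its pairs. Each is at most $w(T)$. Fix $i$ and put $g=\lceil\log(2i)\rceil$. Cut an Euler tour of $T$ into at most $33g\,w(T)/c_i$ arcs of length at most $c_i/(16g)$. Move each terminal to the start of an arc that contains it.

Viewed as single steps, the $i$ costliest pairs are then $c_i$-links with precision $c_i/(8g)$. Lemma 2.1 with $n_0=2i$ gives $i\le99g\,w(T)/c_i$, that is,
$$c_i=O\big(w(T)\log(2i)/i\big).$$
An expensive pair costs more than $w(T)/(10Q^2)$, so its index is $O(Q^3)$. Summing over these indices gives $O(w(T)\log^2Q)$, and summing over $T$ proves the first claim.

**The number of pieces.** Cut the newly bought part of each greedy path at all terminals and at all vertices incident with edges bought for earlier pairs. Call the resulting paths *segments*. Each segment is a shortest path of $G$. It merges two components that contain terminals, so there are at most $2k$ segments.

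The forest $F$ is a union of at most $4k$ paths whose inner vertices are non-terminals of degree two in $F$. Let $\Gamma$ be one of them, and suppose that it shares vertices $a,b$ with a segment $S$. Replacing $\Gamma[a,b]$ by $S[a,b]$ gives a feasible solution of no greater weight. By the choice of $F$, the path $\Gamma[a,b]$ already lies in greedy's final forest, and therefore equals $S[a,b]$. So $\Gamma\cap S$ is connected.

It follows that $S\setminus F$ has at most $4k+1$ connected parts. No piece ends inside such a part, because $X\subseteq V(F)$. A piece that buys an edge outside $F$ thus buys a whole part, and there are at most $2k(4k+1)$ such pieces. ∎
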